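\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\cT}{\mathcal T}
\newcommand{\oB}{\overline B}

\title{Infinitesimally homogeneous $C^0$-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous Riemannian metrics, local homogeneity, Singer's theorem, Gromov--Hausdorff distance}

\begin{document}

\begin{abstract}
A $C^0$-Riemannian $n$-manifold is smooth and locally homogeneous as soon as its balls of radius $r$ are $O(r^k)$-close to each other in the Gromov--Hausdorff sense, for some $k>\frac54n+2$. The exponent $k=n$ does not suffice.
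\end{abstract}
\maketitle

\section{Introduction}

Lebedeva and Nepechiy \cite{LN} proved that a $C^0$-Riemannian manifold is smooth if any two of its points are centres of isometric balls. We reach the same conclusion without assuming that any local isometry exists. Let $\Delta_r(x,y)$ be the pointed Gromov--Hausdorff distance between the closed balls of radius $r$ around $x$ and $y$. Call a space \emph{homogeneous to order $k$} if
$$\Delta_r(x,y)=O(r^k)\qquad\text{as } r\to0$$
for every pair of points $x,y$. No uniformity in $x$ and $y$ is required.

\begin{MainTheorem}[Infinitesimal homogeneity implies smoothness]
Let $(M,g)$ be a $C^0$-Riemannian manifold of dimension $n\ge2$ which is homogeneous to order $k$ for some real number
$$k>n+\lfloor n/4\rfloor+2 .$$
Then $M$ is locally homogeneous and isometric to a real analytic Riemannian manifold. For $n=2$ it is enough that $k>3$.
\end{MainTheorem}

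The theorem of \cite{LN} is the case in which $\Delta_r(x,y)=0$ for small $r$, and it is used in the last step of our proof. The order has to grow linearly with the dimension: Proposition~\ref{prop:example} gives non-smooth spaces that are homogeneous to order $\max\{n,3\}$. So the theorem is sharp for surfaces, and asymptotically sharp up to the factor $5/4$. We do not determine the exact threshold for $n\ge3$.

The result is also a version of Singer's theorem \cite{Si,NT} for metrics that have no curvature tensor. Singer showed that a smooth manifold is locally homogeneous if the tensors $\Rm,\dots,\nabla^m\Rm$ look the same at all points, for $m$ large enough. His argument requires as many derivatives as there can be steps in a chain of closed connected subgroups of $SO(n)$. Gromov \cite{Gr} stated the bound $3n/2$ for the order, and the longest chain has $n+\lfloor n/4\rfloor-1$ steps \cite{BLS}. In normal coordinates Singer's hypothesis gives homogeneity to order $m+4$. Hence the Main Theorem contains Singer's theorem with $m=n+\lfloor n/4\rfloor-1$.

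The earlier results in low regularity start from exact isometries. Besides \cite{LN}, these are Berestovskii's description of homogeneous length spaces \cite{Be} and Pediconi's local Myers--Steenrod theorem \cite{Pe}. As in \cite{LN}, there is a consequence for singular spaces.

\begin{Corollary}
An $n$-dimensional Alexandrov space with curvature bounded below, $n\geq 2$, which is homogeneous to order $k>n+\lfloor n/4\rfloor+2$ is a locally homogeneous smooth Riemannian manifold.
\end{Corollary}

Indeed, all its tangent cones are isometric. So all its points are regular, and it is a $C^0$-Riemannian manifold by \cite{OS}.

Two difficulties have to be overcome. First, mollifying $g$ in a chart destroys the hypothesis, so we need a smoothing that depends stably on the distance function alone. Second, the curvature of the smoothed metrics may be unbounded and may oscillate at many scales, so Singer's argument does not pass to the limit. We run Cartan's reduction of the frame bundle with error terms. The errors are measured in norms which record the growth of approximate Killing fields, and each reduction then costs only one power of the radius.

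Section~\ref{sec:prel} fixes notation and states a uniform version of the theorem. Section~\ref{sec:smooth} constructs the smoothing. Section~\ref{sec:dev} produces isometries from a frame bundle with almost constant structure functions, and Section~\ref{sec:red} finds such a bundle. Section~\ref{sec:end} removes the uniformity assumption and gives the examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Homogeneity to finite order}
A \emph{$C^0$-Riemannian manifold} is a $C^1$-manifold with a continuous Riemannian metric $g$. It carries the induced length metric $d$. We write $B_r(x)$ and $\oB_r(x)$ for metric balls, and $B_r$ for the Euclidean ball around the origin.

\begin{defi}[Distance between balls]
The distortion of a correspondence is the supremum of $|d(u,u')-d(v,v')|$ over its pairs $(u,v),(u',v')$. We let $\Delta_r(x,y)$ be the infimum of the distortions of the correspondences between $\oB_r(x)$ and $\oB_r(y)$ that contain $(x,y)$.
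\end{defi}

The function $\Delta_r$ satisfies the triangle inequality. In a length space $\Delta_r(x,y)\le2d(x,y)$, so $\Delta_r$ is continuous. Correspondences can also be restricted. If one of distortion $\varepsilon$ between $\oB_t(x)$ and $\oB_t(y)$ contains $(x,y)$ and $(x',y')$, then
\begin{equation}\label{eq:restrict}
\Delta_r(x',y')\le3\varepsilon\qquad\text{whenever } d(x,x')+r+\varepsilon\le t .
\end{equation}

\begin{thm}[Lebedeva--Nepechiy \cite{LN}]\label{thm:LN}
A locally homogeneous $C^0$-Riemannian manifold is isometric to a real analytic Riemannian manifold.
\end{thm}

For a compact connected Lie group $H$, let $l(H)$ be the largest number of steps in a strictly decreasing chain of closed connected subgroups of $H$.

\begin{thm}[Length of $SO(n)$ {\cite[Theorems 1 and 2]{BLS}}]
For $n\ge2$ one has $l(SO(n))=n+\lfloor n/4\rfloor-1$.
\end{thm}

The hypothesis of the Main Theorem thus reads $k>l(SO(n))+3$. Most of the paper is devoted to the following statement.

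\begin{prop}[Uniform version]\label{prop:uniform}
Let $M$ be a $C^0$-Riemannian $n$-manifold and let $k$ be as in the Main Theorem. Suppose that $U\subset M$ is open and that $\Delta_r(x,y)\le Cr^k$ for all $x,y\in U$ and $r\le r_0$. Then for all $x_1,x_2\in U$ there is an isometry between small balls around $x_1$ and $x_2$ which sends $x_1$ to $x_2$.
\end{prop}

We keep these assumptions until the end of Section~\ref{sec:red}. After multiplying $g$ by a constant, we identify a neighbourhood of each $x_i$ in $U$ with a copy of $B_3$ in such a way that $x_i=0$ and $|g-\mathrm{Id}|\le\delta_0$. Here $\delta_0=\delta_0(n)$ is a small constant. Let $\Omega$ be the disjoint union of the two unit balls.

\subsection{Geometries and controls}
In this subsection and in Sections~\ref{sec:dev} and~\ref{sec:red}, all objects depend on a parameter $R$ which tends to infinity along a sequence. We pass to subsequences freely. We write $a\preceq b$ if $a\le R^{o(1)}b$, uniformly in points and vectors. The base space is $R\,\Omega$, a union of two balls of radius $R$. We allow this radius to shrink by a bounded amount.

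\begin{defi}[Geometry]
Let $H\subset SO(n)$ be closed, connected and independent of $R$. An $H$-geometry consists of
\begin{enumerate}
\item a smooth metric $h$ on the base with $|\partial h|\preceq1$ and $\sup_x|h(Rx)-g(x)|\to0$;
\item an $H$-subbundle $\pi\colon Q\to R\,\Omega$ of its orthonormal frame bundle;
\item a connection on $Q$.
\end{enumerate}
\end{defi}

Let $\fg=\R^n\rtimes\fh$, with its standard norm $|\cdot|$ and the projection $\theta\colon\fg\to\R^n$. The solder form, also denoted by $\theta$, and the connection form add up to an equivariant coframe $\omega\colon TQ\to\fg$. The structure equation is
$$d\omega(V,W)=-c(\omega V,\omega W),\qquad c_p(X,\xi)=[X,\xi]+\kappa_p(\theta X,\theta\xi).$$
Here $\kappa\colon Q\to\Lambda^2(\R^n)^*\otimes\fg$ is, up to sign, the sum of torsion and curvature. A \emph{model} is a constant $H$-invariant tensor $\kappa_0$ of the same type with $|\kappa_0|\preceq1$. It defines $c_0$ by the same formula. We do not require the Jacobi identity for $c_0$.

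A \emph{control} is a piecewise smooth map $u$ from a compact interval to $\fg$. Its \emph{length} is $|u|=\int|\theta u|$. We write $pu$ for the endpoint of the curve $p(\tau)$ that starts at $p\in Q$ and satisfies $\omega(\dot p)=u$. The constant control $\xi$ on $[0,\tau]$ is denoted by $(\tau\xi)$. For a family of curves $p(\tau,a)$, the fields $u=\omega(\partial_\tau p)$ and $J=\omega(\partial_ap)$ satisfy
\begin{equation}\label{eq:var}
\partial_\tau J=\partial_au-c(u,J).
\end{equation}
Let $\Gamma_p(u)\in GL(\fg)$ be the solution operator of $\dot J=-c_{p(\tau)}(u,J)$. It is the differential of $p\mapsto pu$. Let $\Gamma(u)$ be the solution operator of $\dot J=-c_0(u,J)$. It imitates the transport of Killing fields \cite{No}.

\begin{defi}[Norm at scale $t$]
Given a model, set
$$N_t(\xi)=\sup_{|u|\le t}|\theta\,\Gamma(u)\xi|,\qquad\|\xi\|_t=N_t(\xi)/t .$$
\end{defi}

Controls with values in $\fh$ act through $H$. So $N_t$ is finite and $H$-invariant, and $N_0(\xi)=|\theta\xi|$. Moreover $N_t$ increases with $t$, and
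\begin{equation}\label{eq:semigroup}
N_{t+t'}(\xi)=\sup_{|u|\le t}N_{t'}(\Gamma(u)\xi).
\end{equation}

\section{Stable smoothing}\label{sec:smooth}

This section replaces $g$ by smooth metrics which inherit the hypothesis of Proposition~\ref{prop:uniform}.

\begin{prop}[Smoothing]\label{prop:smooth}
Let $1<k'<k$. For small $r>0$ there are smooth metrics $h_r$ on $\Omega$ with the following properties.
\begin{enumerate}
\item $h_r\to g$ uniformly as $r\to0$, and $|\partial^mh_r|\le C_mr^{-m}$ for all $m$.
\item For any two points of $\Omega$ there is a linear isometry of the tangent spaces under which the tensors $r^{m+2}\nabla^m\Rm$ of $h_r$ differ by at most $C_mr^{k'-1}$, for all $m$.
\end{enumerate}
\end{prop}

We first build a measure that is stable under Gromov--Hausdorff approximations. We then use it to average distance functions.

For the rest of the section we divide all distances by $r$. Around a point $x$ we use \emph{normalised coordinates}, that is, affine coordinates centred at $x$ in which $g(x)$ is standard. In these coordinates $|g-\mathrm{Id}|\le\delta$ on $B_{100}$, where $\delta\to0$ as $r\to0$. Let $\varepsilon$ be a large constant times $r^{k-1}$. For any two points $x,y$, the hypothesis gives a Borel map $\Phi$ on $B_{50}(y)$ with $\Phi(y)=x$ and distortion at most $\varepsilon$, whose image is $\varepsilon$-dense in $B_{40}(x)$.

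\subsection{A stable measure}
Fix a smooth $\psi\ge0$ on $[0,\infty)$, constant near $0$ and supported in $[0,1)$, with $\int_{\R^n}\psi(|z|)\,dz=1$. For a signed measure $\sigma$ and $s\le1$ put
\begin{gather*}
A_s\sigma(z)=s^{-n}\!\int\psi\bigl(d(z,z')/s\bigr)\,d\sigma(z'),\\
\|\sigma\|_{(s)}=\sup\Bigl\{\int\varphi\,d\sigma:\ \|\varphi\|_{L^1}+s\|\nabla\varphi\|_{L^1}\le1\Bigr\}.
\end{gather*}
The test functions are Lipschitz and supported in a ball of normalised coordinates. This ball is $B_{30}$ at first, and its radius decreases by $Cs$ at each use of the next lemma. Constants $C$ depend only on $n$ and $\psi$.

We may assume that $\psi(d(\cdot,z')/s)$ is $\delta$-close to $\psi(|\cdot-z'|/s)$ in $L^\infty$ and in $W^{1,1}$, after rescaling to $s=1$. Indeed, as $r\to0$ the rescaled distance functions converge uniformly to the Euclidean one. Their gradients have length at most $1+o(1)$ and converge weakly to a unit field, so they converge in $L^2_{\rm loc}$.

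\begin{lem}[One normalisation step]\label{lem:step}
Let $\Lambda$ be large and $\delta,\eta\le1/\Lambda$. Let $\mu,\nu$ be positive measures with bounded densities such that $\|\mu-\Leb\|_{(s)}$ and $\|\nu-\Leb\|_{(s)}$ are at most $1/\Lambda$. If $v$ is a Borel function with $|v-A_s\nu|\le\eta$, then
$$\Bigl\|\frac\nu v-\frac\mu{A_s\mu}\Bigr\|_{(\Lambda s)}\le\frac C\Lambda\|\nu-\mu\|_{(s)}+C\eta .$$
\end{lem}

\begin{proof}
Rescale to $s=1$. Write $A=A_1$ and $u=A\mu$, and let $A^0$ be the Euclidean version of $A$. The functions $u$ and $v$ are $1+O(1/\Lambda)$. The gradient of $u$ is bounded by $C$ and has $L^1$-norm $O(1/\Lambda)$ on every unit cube.

Let $\|\varphi\|_{L^1}+\Lambda\|\nabla\varphi\|_{L^1}\le1$. Then $\int|\varphi|\,d\nu\le2$. Since the kernel is symmetric,
$$\int\varphi\Bigl(\frac{d\nu}v-\frac{d\mu}u\Bigr)=\int\tilde\varphi\,d(\nu-\mu)+O(\eta),\qquad\tilde\varphi=\frac\varphi u-A\Bigl(\frac{\varphi\nu}{uv}\Bigr).$$
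It remains to show that $\|\tilde\varphi\|_{W^{1,1}}\le C/\Lambda$. Write
\begin{multline*}
\tilde\varphi=\Bigl(\frac1u-1\Bigr)\varphi+\bigl(\varphi-A^0(\varphi\,\Leb)\bigr)+A^0\bigl(\varphi(\Leb-\nu)\bigr)\\
+(A^0-A)(\varphi\nu)+A\Bigl(\Bigl(1-\frac1{uv}\Bigr)\varphi\nu\Bigr).
\end{multline*}
In the first term only $\varphi\nabla u$ needs attention. Split $\varphi$ on each unit cube into its mean and a remainder, and apply the Poincar\'e inequality to the remainder. The second term has norm at most $C\|\nabla\varphi\|_{L^1}$. The third term and its gradient are bounded at $z$ by $C/\Lambda$ times the $W^{1,1}$-norm of $\varphi$ on the unit ball around $z$. The last two terms have norm at most $C(\delta+1/\Lambda)\int|\varphi|\,d\nu$.
\end{proof}

\begin{lem}[Stable measure]\label{lem:measure}
Let $0<\beta<1/3$ and $t=\varepsilon^{1-3\beta}$. For small $r$ there is a measure $\mu$ near $\overline\Omega$ with the following properties.
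\begin{enumerate}
\item $\|\mu-\Leb\|_{(1)}\le C\delta$ in normalised coordinates at every point.
\item For $x,y,\Phi$ as above, the set
$$Z=\{(z,z'):z'\in B_6(y),\ d(z,\Phi z')\le3t\}$$
carries a measure whose marginals differ from $\mu$ by at most $Ct$ in total variation, on $B_5(x)$ and on $B_5(y)$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large $\Lambda$ and scales $s_j=\Lambda^{j-1}s_1$ with $\Lambda^4\varepsilon\le s_1<\Lambda^5\varepsilon$ and $s_{J+1}=1$. Let $\mu_0$ be the Riemannian volume, and set
$$\mu_j=\mu_{j-1}/A_{s_j}\mu_{j-1},\qquad\mu=\mu_J .$$
Lemma~\ref{lem:step} with $\nu=\Leb$ and $v=1$ gives $\|\mu_j-\Leb\|_{(s_{j+1})}\le C\delta$ by induction. This proves (1). It also shows that $A_{s_j}\mu_{j-1}=1+O(\delta)$. Since $J\le\log(1/\varepsilon)$, we get $\mu\ge\varepsilon^\beta\,\Leb$ for small $r$.

Let $\nu_j$ be the image, under $(z',w)\mapsto\Phi z'+\varepsilon w$, of the product of $\mu_j|_{B_{50}(y)}$ and the uniform probability measure on $B_1$. The density of $\nu_0$ is at most $C$. Its mean over any ball of radius $\Lambda^2\varepsilon$ is $1+O(\Lambda^{-2})$, because the preimage of such a ball lies between two balls of radii $\Lambda^2\varepsilon\pm C\varepsilon$. Replacing a test function by its means over these balls, we obtain $\|\nu_0-\mu_0\|_{(s_1)}\le C\Lambda^{-2}$.

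The values $A_{s_j}\mu_{j-1}(z')$ and $A_{s_j}\nu_{j-1}(\Phi z'+\varepsilon w)$ differ by at most $C\varepsilon/s_j$. Taking conditional expectations, we find $\nu_j=\nu_{j-1}/v_j$ with $|v_j-A_{s_j}\nu_{j-1}|\le C\Lambda^{-3-j}$. By Lemma~\ref{lem:step} and induction,
$$\|\nu_j-\mu_j\|_{(s_{j+1})}\le\frac1{2\Lambda}\Bigl(\frac{2C}\Lambda\Bigr)^j .$$
If $\Lambda$ is large in terms of $\beta$ and $r$ is small, this gives $\|\nu_J-\mu\|_{(1)}\le\varepsilon^{1-\beta}$.

On $\oB_9$ put $\nu=\mu+\chi_0(\nu_J-\mu)$, where $\chi_0$ is a cutoff equal to $1$ on $B_7$ and supported in $B_8$. Let $F\subset\oB_9$ be closed, and let $F^t$ be its closed Euclidean $t$-neighbourhood in $\oB_9$. Test with $(1-q^m)_+$, where $q=\operatorname{dist}(\cdot,F)/t$. We get
$$\nu(F)-\mu(F^t)\le C\varepsilon^{1-\beta}+\int_{F^t}\bigl(Cm\varepsilon^{2\beta}q^{m-1}-\varepsilon^\beta q^m\bigr)\,dz .$$
For fixed large $m$ and small $r$, the integrand is negative where $q\ge\varepsilon^{\beta/2}$ and at most $\varepsilon$ elsewhere. So $\nu(F)\le\mu(F^t)+t$ for all closed $F$.

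By Strassen's theorem \cite{St}, this inequality yields a measure on the pairs at distance at most $t$ whose marginals are at most $\mu$ and $\nu$, and whose mass is at least $\nu(\oB_9)-t$. The masses of $\mu$ and $\nu$ on $\oB_9$ differ by at most $t$. Over $B_7$ we have $\nu=\nu_J$, and we lift the second coordinate to $B_{50}(y)$ by disintegration. Restricting to $Z$ proves (2).
\end{proof}

\subsection{From the measure to a smooth metric}
The points of the smoothed manifold will be functions that resemble squared distance functions. We single them out with an almost idempotent map, in the spirit of the manifold reconstruction in \cite{FIKLN}.

A \emph{$\delta$-datum} consists of a finite measure space $(Z,\rho)$, a measurable kernel $D$ on $Z$ and a measurable map $Y\colon Z\to B_{10}$, such that
$$\bigl|D(z,z')-|Yz-Yz'|^2\bigr|\le\delta,\qquad\Bigl|\int\varphi\circ Y\,d\rho-\int\varphi\,dz\Bigr|\le\delta$$
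for all $1$-Lipschitz $\varphi$ supported in $B_3$. Fix a smooth $\chi\ge0$ with $\chi(0)>0$ and support in $[-\frac12,\frac12]$. For $|a|\le1$ put $q_a=|Y-a|^2$. For a bounded measurable function $w$ near $q_a$ in the supremum norm, define
\begin{gather*}
\rho_w=\frac{\chi(w)\rho}{\int\chi(w)\,d\rho},\qquad b(w)=\int Y\,d\rho_w,\\
\cT w=\int D(\cdot,z')\,d\rho_w(z')-\frac12\iint D\,d\rho_w\,d\rho_w .
\end{gather*}
The measure $\rho_w$ is concentrated on $Y^{-1}(B_3)$.

If $D(z,z')=|Yz-Yz'|^2$, then $\cT w=q_{b(w)}$. Also $b(q_a)=a+O(\delta)$ in $C^1$ as a function of $a$. Let $E_av=-2\langle v,Y-a\rangle$ be the derivative of $a\mapsto q_a$. For any $\delta$-datum it follows that
$$\cT'(q_a)=E_a\,b'(q_a)+O(\delta),\qquad b'(q_a)E_a=\mathrm{Id}+O(\delta).$$
So for small $\delta$, and $w$ within a small fixed distance of $q_a$, the operator $\cT'(w)$ is close to a projection of rank $n$ and bounded norm. Let $\Pi(w)$ be its Riesz projection for the circle of radius $1/2$ around $1$.

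\begin{lem}[Smooth manifold of a datum]\label{lem:datum}
There is $\tau_0>0$ such that, for small $\delta$ and $|a|\le1$, the equations
\begin{equation}\label{eq:points}
(1-\Pi(w))(w-\cT w)=0,\qquad b(w)=a
\end{equation}
have exactly one solution $w_a$ within distance $\tau_0$ of $q_a$. It satisfies $w_a=q_a+O(\delta)$. It is smooth in $(a,D,\rho)$, with bounds on all derivatives that do not depend on the datum. Here kernels carry the supremum norm and measures the total variation norm over $Y^{-1}(B_3)$.
\end{lem}

\begin{proof}
The map $\Pi(w)E_a$ is injective. So \eqref{eq:points} is equivalent to the vanishing of
$$G(w)=(1-\Pi(w))(w-\cT w)+\Pi(w)E_a\bigl(b(w)-a\bigr).$$
Each derivative of $G$ in $(w,a,D,\rho)$ is uniformly bounded. Moreover $G(q_a)=O(\delta)$ and $G'(q_a)=\mathrm{Id}+O(\delta)$. Apply the implicit function theorem.
\end{proof}

By interpolation, $w_a-q_a\to0$ in every $C^m$-norm in $a$ as $\delta\to0$. Hence, for a suitable constant $c_\chi$, the formula
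$$h_a(v,v)=c_\chi\int(\partial_vw_a)^2\,d\rho_{w_a}$$
defines a metric on $B_1$ that is $C^m$-close to the Euclidean one. If $|Yz|\le1/2$, the function $a\mapsto w_a(z)$ is uniformly convex. Its minimum point $\hat z$ is close to $Yz$. We record three properties of this construction.

\begin{enumerate}
\item[(a)] \emph{Stability.} Changing $D$ and $\rho$ by $t$ changes $h$ by $O(t)$ in every $C^m$, and changes $\hat z$ by $O(t)$.
\item[(b)] \emph{Pullback.} Suppose that a map $\tilde Z\to Z$ pulls $D,Y$ back to $\tilde D,\tilde Y$, and pushes $\tilde\rho$ forward to $\rho$ over $Y^{-1}(B_3)$. Pullback of functions then intertwines $b$, $\cT$, $\cT'$ and $\Pi$. By uniqueness it sends $w_a$ to $\tilde w_a$. So $h$ and $\hat z$ are unchanged.
\item[(c)] \emph{Change of coordinates.} The first equation in \eqref{eq:points} does not involve $Y$. Suppose that $Y$ is replaced by a map that is $o(1)$-close to it, up to a Euclidean motion. By uniqueness the family $w_a$ is only reparametrised where both families are defined. The reparametrisation is an isometry and respects $z\mapsto\hat z$.
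\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Choose $\beta$ with $(1-3\beta)(k-1)>k'-1$, and take $\mu$ and $t$ from Lemma~\ref{lem:measure}. Every point $x$ has a datum, consisting of $B_8(x)$, $\mu$, $d^2$ and normalised coordinates. The equation $b(w)=a$ is affinely covariant. So by (b) and (c), the resulting metrics on the balls $|a|<1/4$ agree on overlaps in the chart. After scaling back they define $h_r$, and (1) holds. The map $x\mapsto\hat x$ is well defined and continuous, and it moves points by $o(1)$. By Brouwer's theorem its image contains $\Omega$.

Given $x$ and $y$, take the measure space $Z$ of Lemma~\ref{lem:measure}. It contains $(x,y)$. Its two projections give two data on $Z$. Their kernels differ by $O(t)$. Their coordinate maps send $(x,y)$ to $0$ and define almost the same distances, so they agree up to $o(1)$ and an orthogonal map.

Now pass from the datum of $x$ to that of $y$ as follows. Change $\mu$ to the first marginal, pull back to $Z$, change the kernel, change the coordinates, push forward, and change the second marginal to $\mu$. By (a)--(c), the germs of the smoothed metric at $\hat x$ and $\hat y$ are isometric to germs that are $O(t)$-close in every $C^m$. This proves (2).
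\end{proof}

\section{Construction of isometries}\label{sec:dev}

We now show that a geometry with almost constant $\kappa$ has almost isometries on large balls. The main point is that approximate Killing fields grow at most linearly, up to a factor $R^{o(1)}$.

\begin{prop}[Development]\label{prop:dev}
Consider a geometry and a model $\kappa_0$. Let $\alpha>0$ be fixed and $1\preceq L\le s\le R/100$. Suppose that
$$s^2\,\|\kappa_p(v,w)-\kappa_0(v,w)\|_L\le R^{-\alpha}$$
for all $p\in Q$ and all unit vectors $v,w$. Then the following hold.
\begin{enumerate}
\item If $1\preceq t\le s$, then $\|\xi\|_s\preceq\|\xi\|_t\preceq|\xi|\preceq t\|\xi\|_t$.
\item If $s=R/100$, then the conclusion of Proposition~\ref{prop:uniform} holds for $x_1,x_2$.
\end{enumerate}
\end{prop}

The proof occupies this section. Multiplying lengths by a factor $R^{o(1)}$ does not affect the statement, apart from a slight decrease of $\alpha$. So we may assume that $L,t\ge1$ and that $\kappa$, $\kappa_0$ and $\partial h$ tend to $0$. At bounded scales the equations for $pu$ and $\Gamma(u)$ then converge to those of Euclidean space. In particular $N_1$ and $N_2$ are comparable to $|\cdot|$, and \eqref{eq:semigroup} gives
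\begin{equation}\label{eq:plusone}
N_{t+1}\le CN_t\qquad(t\ge1).
\end{equation}

Put $K=R^{\alpha/4}$ and $\eta=K^{-3}$. We argue by induction on a scale $s'\in[1,s]$, with the hypothesis
\begin{equation}\label{eq:boot}
\|\xi\|_t\le K\|\xi\|_\sigma\qquad\text{for }1\le\sigma\le t\le s' .
\end{equation}
It holds for $s'=1$. We assume it in the next four lemmas and then improve it. All implied constants and factors $R^{o(1)}$ are independent of $s'$. All starting frames lie over the balls of radius $R/2$, so the curves below stay in the base.

\subsection{Independence of the path}
Distinguishing the cases $s'\ge L$ and $s'<L$, we get
\begin{equation}\label{eq:eta}
s'\,N_{s'}\bigl((\kappa_p-\kappa_0)(v,w)\bigr)\le\eta\,|v|\,|w| .
\end{equation}

\begin{lem}[Comparison with the model]\label{lem:model}
If $|u|+t\le s'$, then
$$N_t\bigl(\Gamma_p(u)\xi-\Gamma(u)\xi\bigr)\le2\eta N_{|u|}(\xi),\qquad|\theta\,\Gamma_p(u)\xi|\le2N_{|u|}(\xi).$$
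\end{lem}

\begin{proof}
Let $J$ solve $\dot J=-c_{p(\tau)}(u,J)$ with initial value $\xi$. Let $u^\tau$ be the part of $u$ after time $\tau$. Duhamel's formula gives
$$\Gamma_p(u)\xi-\Gamma(u)\xi=-\int\Gamma(u^\tau)\,(\kappa-\kappa_0)(\theta u,\theta J)\,d\tau .$$
By \eqref{eq:semigroup} and \eqref{eq:eta}, the value of $N_t$ on this vector is at most $\eta\max|\theta J|$. The case $t=0$, applied to the initial segments of $u$, gives $\max|\theta J|\le2N_{|u|}(\xi)$.
\end{proof}

For $p\in Q$ and $y$ near $\pi p$, let $u_y$ be the control of the horizontal lift, starting at $p$, of the straight segment from $\pi p$ to $y$. Then $|u_y|\le2d(\pi p,y)$, where distances now refer to $h$. For $q\in Q$ define
$$f_{pq}(y)=\pi(qu_y).$$

\begin{lem}[Almost isometries]\label{lem:path}
Let $t\le s'/20$. Then $f_{pq}$ has distortion at most $C\eta t$ on $\oB_t(\pi p)$, and
$$d\bigl(f_{pq}(\pi(pu)),\pi(qu)\bigr)\le C\eta t\qquad\text{if }|u|\le t .$$
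\end{lem}

\begin{proof}
We first show that if $|u|\le s'/2$ and $\pi(pu)=\pi p$, then $d(\pi(qu),\pi q)\le C\eta|u|$. Passing to horizontal lifts changes the control in a way that does not depend on the starting frame. So we may assume that $u$ is horizontal.

Contract the projected loop to $\pi p$ by Euclidean homotheties with ratios $a\in[0,1]$. Let $u_a$ be the controls of the horizontal lifts from $p$. Let $J$ and $\tilde J$ be the variation fields of the curves with controls $u_a$ that start at $p$ and at $q$. Then $|\theta J|\le C|u|$, and $\theta J=0$ at the endpoint. By \eqref{eq:var},
$$\partial_\tau(\tilde J-J)=-c_{q(\tau,a)}(u_a,\tilde J-J)-(\kappa_{q(\tau,a)}-\kappa_{p(\tau,a)})(u_a,\theta J).$$
Lemma~\ref{lem:model} and \eqref{eq:eta} give $|\theta\tilde J|\le C\eta|u|$ at the endpoint. Integration in $a$ proves the claim.

Now let $|u|,|v|\le2t$. Apply the claim at the frames $pu$ and $qu$ to the following loop: run $u$ backwards, then $v$, then a shortest path from $\pi(pv)$ to $\pi(pu)$. Curves with equal controls have projections of equal length. Hence
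$$d(\pi(qu),\pi(qv))\le d(\pi(pu),\pi(pv))+C\eta t .$$
The same holds with $p$ and $q$ exchanged, and both assertions follow.
\end{proof}

\subsection{Escape times}
We compare different scales by means of escape times, a device that goes back to Gleason's work on Hilbert's fifth problem (see \cite{Ta}). Fix a frame $p$ over $x$ and a vector $\xi\ne0$. Put $F_\tau=f_{p,\,p(\tau\xi)}$. Let $T(\sigma)$ be the first time at which $F_\tau$ moves some point of $\oB_\sigma(x)$ by $\sigma/10$.

\begin{lem}[Escape times at different scales]\label{lem:escape}
If $\frac12\le\sigma\le t\le s'/500$, then $T(t)\preceq t/|\xi|$ and $T(\sigma)\preceq T(t)$.
\end{lem}

\begin{proof}
\emph{Approximate group law.} Let $\tau'|\theta\xi|\le t$ and $y\in B_{5t}(x)$, and let $p(\tau\xi)$ lie over $B_t(x)$. Lemma~\ref{lem:path}, applied to the control $(\tau'\xi)$ followed by $u_y$, gives
\begin{equation}\label{eq:law}
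d(F_{\tau+\tau'}y,F_\tau F_{\tau'}y)\le C\eta t .
\end{equation}
Now let $y\in\oB_\sigma(x)$, $j\le K+1$ and $\tau+j\tau'\le T(\sigma)$. Put $y_j=(F_{\tau'})^jy$. Telescoping \eqref{eq:law} gives
\begin{equation}\label{eq:iterate}
d(F_{\tau+j\tau'}y,F_\tau y_j)\le Cj\eta t=o(t).
\end{equation}
Here the case $\tau=0$ shows inductively that $y_j\in B_{2t}(x)$. Consequently, for $y\in\oB_\sigma(x)$, the law \eqref{eq:law} holds with error $o(t)$ whenever $\tau'|\theta\xi|\le Kt$ and $\tau+\tau'\le T(\sigma)$.

\emph{Euclidean step.} Fix $\Lambda\ge2$. Suppose that $h$ is close enough to $h(x)$ on $B_{10t}(x)$, in terms of $n$ and $\Lambda$. By the choice of $\delta_0$ this holds at all scales if $\Lambda=2$. Since $g$ is continuous, it holds for any $\Lambda$ if $t\le c_\Lambda R$ and $R$ is large. We claim:
\begin{quote}
(E) If $\sigma\le t\le\Lambda\sigma$, $m\le30\Lambda$ is a positive integer, $m\tau\le T(\sigma)$ and $\tau|\theta\xi|\le Kt$, then $F_\tau$ moves each point of $\oB_t(x)$ by less than $t/m$.
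\end{quote}
By Lemma~\ref{lem:path} and compactness, $F_\tau$ is $\delta't$-close on $B_{2t}(x)$ to a motion $E$ of the Euclidean metric $h(x)$. Here $\delta'$ is as small as we wish in terms of $\Lambda$. By the group law, $E^j$ moves the points of the Euclidean $\sigma$-ball around $x$ by at most $\sigma/5$, for all $j\le m$. So the linear part $O$ of $E$ satisfies $\|O^j-1\|\le1/5$. The identity
$$E^my-y=\sum_{j<m}O^j(Ey-y)$$
now gives $|Ey-y|\le\sigma/(4m)$ on the $\sigma$-ball. Since $E$ is affine, $|Ey-y|\le t/(4m)$ on the $t$-ball. This proves (E).

\emph{Iteration.} Let $\sigma_1\le\sigma_2\le\Lambda\sigma_1$. Use (E) with $\sigma=t=\sigma_2$, $\tau=T(\sigma_1)$ and $m=\lceil10\sigma_2/\sigma_1\rceil$. Then use it with $\sigma=\sigma_1$, $t=\sigma_2$, $\tau=T(\sigma_2)$ and $m=10$. In both cases the conclusion of (E) fails by the definition of $T$. Hence
$$T(\sigma_2)\le11\,\frac{\sigma_2}{\sigma_1}\,T(\sigma_1),\qquad T(\sigma_1)\le10\,T(\sigma_2),$$
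each provided that the time $\tau$ used satisfies $\tau|\theta\xi|\le K\sigma_2$.

Convergence to Euclidean space at bounded scales gives $T(1/2)\le C/|\xi|$. Any two scales are joined by at most $\log_\Lambda R+C_\Lambda$ permitted steps. For large $\Lambda$ the first inequality therefore yields
$$T(t)\le C_\Lambda R^{\log_\Lambda11}\,t/|\xi|$$
by induction, and this bound also verifies the provisos. The second inequality yields $T(\sigma)\le C_\Lambda R^{\log_\Lambda10}\,T(t)$. As $\Lambda$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}[Escape time and norm]\label{lem:norm}
If $1\le t\le s'/1000$, then $T(t)\preceq1/\|\xi\|_t$ and $1/\|\xi\|_t\le40\,T(t/2)$.
\end{lem}

\begin{proof}
For $y\in\oB_{t/2}(x)$ the curve $F_\tau y$ has speed at most $2N_t(\xi)$, by Lemma~\ref{lem:model}. This gives the second inequality.

For the first, choose $u$ with $|u|\le t$ such that $\zeta=\Gamma(u)\xi$ satisfies $|\theta\zeta|\ge N_t(\xi)/2$. Note that $|\theta\xi|$ and $|\theta\zeta|$ are at most $N_t(\xi)$. Let $F'$ and $T'$ belong to the frame $p'=pu$ and the vector $\zeta$, and put $x'=\pi p'$. By Lemma~\ref{lem:escape},
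$$\tau:=T'(t)\preceq t/|\zeta|\le2/\|\xi\|_t .$$
In particular $\tau N_t(\xi)\le Kt$. It suffices to show that $T(t)<30\tau$. Assume the contrary, and write $\tau=m\tau'$ with $m\le K+1$ and $\tau'N_t(\xi)\le t$.

The curve $a\mapsto p(a\xi)u$, $0\le a\le\tau'$, starts at $p'$. Its control is $w(a)=\Gamma_{p(a\xi)}(u)\xi$, and $N_{6t}(w(a)-\zeta)\le2\eta N_t(\xi)$ by Lemma~\ref{lem:model}. Let $y\in B_{2t}(x')$, and let $v$ be the control of the horizontal lift from $p'$ of the segment from $x'$ to $y$. Interpolate linearly between the controls $w$ and $(\tau'\zeta)$, and append $v$. All these controls have length at most $6t$. By \eqref{eq:var} and Lemma~\ref{lem:model}, the projected endpoint moves by at most
$$\int_0^{\tau'}2N_{6t}(w(a)-\zeta)\,da\le4\eta t .$$
One extreme position of this endpoint is $F'_{\tau'}y$. The other is $\pi(p(\tau'\xi)uv)$, which is $C\eta t$-close to $F_{\tau'}y$ by Lemma~\ref{lem:path}. So $F_{\tau'}$ and $F'_{\tau'}$ are $C\eta t$-close on $B_{2t}(x')$.

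Take $y\in\oB_t(x')$ that is moved by $t/10$ under $F'_\tau$, and put $y_j=(F'_{\tau'})^jy$. By \eqref{eq:iterate} for $F'$, these points stay in $B_{2t}(x')$ and $d(y_m,F'_\tau y)=o(t)$. By \eqref{eq:law} and the previous paragraph, consecutive points $F_{(m-j)\tau'}y_j$ are $C\eta t$-close. Hence $d(F_\tau y,F'_\tau y)=o(t)$. So $F_\tau$ moves a point of $\oB_{2t}(x)$ by more than $t/15$. This contradicts (E) for the radii $t$ and $2t$ and the integer $30$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dev}]
Assume \eqref{eq:boot}. For $1\le\sigma\le t\le s'/1000$ the last two lemmas give
$$\|\xi\|_t\preceq1/T(t)\preceq1/T(\sigma/2)\le40\|\xi\|_\sigma .$$
If $t_0=s'/2000\ge1$, then in particular $N_{2t_0}\preceq N_{t_0}$, and so $N_{s'}\preceq N_{t_0}$ by \eqref{eq:semigroup}. If $t_0<1$, we use \eqref{eq:plusone} instead. In both cases \eqref{eq:boot} holds with a factor $R^{o(1)}$ in place of $K$. By \eqref{eq:plusone}, it then holds with the factor $K$ up to the scale $\min\{s'+1,s\}$. So the induction reaches $s'=s$. Since $N_1$ is comparable to $|\cdot|$, this proves (1).

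For (2), take frames $p,q$ over the two centres. By Lemma~\ref{lem:path}, the maps $f_{pq}$ and $f_{qp}$ have distortion $o(R)$ on the balls of radius $R/4000$, and they are mutually inverse up to $o(R)$. Divide distances by $R$. The metrics then converge uniformly to $g$, and a subsequence of the maps $f_{pq}$ converges to the required isometry.
\end{proof}

\section{Reduction of the structure group}\label{sec:red}

In this section we prove Proposition~\ref{prop:uniform} by finding a geometry to which Proposition~\ref{prop:dev}(2) applies. The first subsection is a quantitative form of the reduction step of Cartan and Singer. The second corrects the coframe after a reduction, which keeps the loss down to one power of $R$.

\subsection{Homogeneous functions}
Consider equivariant maps $f$ from $Q$ to a Euclidean $H$-module whose isomorphism type does not depend on $R$. A finite list of such maps counts as one map. Let $j^mf$ be the list of horizontal derivatives of $f$ of order at most $m$. Vertical derivatives are determined algebraically by equivariance. All accuracies $a$ below are at most a fixed negative power of $R$.

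\begin{defi}[Homogeneous function]
The map $f$ is $a$-homogeneous if, for every $m$, we have $|j^m(\kappa,f)|\preceq1$ and all values of $j^m(\kappa,f)$ lie at distance $\preceq a$ from a single $H$-orbit.
\end{defi}

\begin{lem}[Operations]\label{lem:ops}
Let $f$ be $a$-homogeneous.
\begin{enumerate}
\item We may adjoin $\Psi(j^m(\kappa,f))$ to $f$, if $\Psi$ is equivariant and $\Psi$ and each of its derivatives are $\preceq1$ on a neighbourhood of fixed size of the image.
\item If a component $f_1$ satisfies $|f_1|\preceq\lambda$, where $R^{-C}\le\lambda\preceq1$, then $(f,f_1/\lambda)$ is $a/\lambda$-homogeneous.
\item If $B\colon Q\to\operatorname{Hom}(\R^n,\fg)$ is a component and $B\to0$, then $\omega+B\theta$ is the coframe of a geometry on $Q$ for which $f$ is $a$-homogeneous.
\item Suppose that the structure group is a closed subgroup of $O(n)$ that need not be connected. Then $f$ is $a$-homogeneous on some reduction to its identity component.
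\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the chain rule. For (2), apply the interpolation inequality
$$\sup|\varphi'|\le C_m\bigl(\sup|\varphi|+(\sup|\varphi|)^{1-1/m}(\sup|\varphi^{(m)}|)^{1/m}\bigr)$$
along horizontal flow lines, with $m$ arbitrarily large. It shows inductively that every derivative of $f_1$ is $\preceq\lambda$. Shrinking the radius of the base by $1$ leaves enough room for all orders.

In (3), the new solder form $(1+\theta B)\theta$ defines a metric $(1+o(1))h$ with first derivatives $\preceq1$. The new horizontal fields are combinations of the old horizontal and vertical fields, with coefficients rational in $B$. So the new jets of $(\kappa,f)$ are functions of the old jets as in (1).

For (4), an orbit consists of boundedly many orbits of the identity component. By connectedness, the $m$-jets on each component of the bundle stay at distance $\preceq a$ from one of these. Fix a component over the first ball, and number the components over the second. For each $m$, one of the latter has the same orbit of $m$-jets, up to an error $\preceq a$. Along a diagonal subsequence its number is eventually independent of $R$. Choose a number that occurs for infinitely many $m$.
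\end{proof}

Let $Q'\subset Q$ be an $H'$-subbundle. We give it the $\fh'$-component of the connection, and call the resulting coframe $\omega_1$. Then
$$\omega|_{Q'}=\omega_1+S\theta,\qquad S\colon Q'\to\operatorname{Hom}(\R^n,\fh\ominus\fh').$$

\begin{lem}[Reduction]\label{lem:reduce}
Let $f$ be $a$-homogeneous, and let $f_1$ be a component with values in a module without nonzero fixed vectors. Suppose that $\lambda=|f_1(p_0)|\ge R^{-C}$ at some point $p_0$, and that $a/\lambda$ is at most a negative power of $R$. Then there are a closed connected $H'\subsetneq H$ and an $H'$-subbundle on which $(\kappa,f,f_1/\lambda,S)$ is $a/\lambda$-homogeneous.
\end{lem}

\begin{proof}
We have $|f_1|=(1+o(1))\lambda$ everywhere, so we may adjoin $f_1/\lambda$ with accuracy $a/\lambda$. Along a subsequence $f_1(p_0)/\lambda$ converges to a unit vector $v$. Its stabiliser $H_v$ has smaller dimension than $H$. The values of $f_1/\lambda$ approach the orbit $Hv$. Let $\mathrm{pr}$ be the nearest point projection to $Hv$. By equivariance, the equation $\mathrm{pr}(f_1/\lambda)=v$ defines an $H_v$-subbundle $Q_v$.

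Differentiating this equation expresses $S$ as a fixed smooth function of $f_1/\lambda$ and its first derivatives, linear in the latter. The horizontal fields of $Q_v$ are those of $Q$ plus vertical fields given by $S$. So all jets on $Q_v$, including those of its torsion and curvature, are functions of the old jets as in Lemma~\ref{lem:ops}(1).

Let $p,q\in Q_v$. An element of $H$ that matches the old jets at $p$ and $q$, up to an error $\preceq a/\lambda$, moves $v$ by $\preceq a/\lambda$. So it lies at distance $\preceq a/\lambda$ from $H_v$, and we may replace it by an element of $H_v$. Finish with Lemma~\ref{lem:ops}(4).
\end{proof}

\subsection{Correcting the coframe}
Fix a small $\alpha>0$ and put
$$e(H)=R^{-2-3\alpha-(1+2\alpha)\,l(H)} .$$

\begin{defi}[Good geometry]
Consider an $H$-geometry and a point $p_0\in Q$, and take the $H$-invariant part of $\kappa_{p_0}$ as the model $\kappa_0$. The geometry is good if there are a scale $1\preceq L\le R/100$ and an $H$-invariant Euclidean norm $|\cdot|_*$ on $\fg$ such that
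\begin{enumerate}
\item $\|\xi\|_L\preceq|\xi|_*$;
\item the map $L^2(\kappa-\kappa_0)$, with values measured in $|\cdot|_*$, has size $\preceq R^{-2\alpha}$ and is $e(H)L^2$-homogeneous.
\end{enumerate}
\end{defi}

\begin{prop}[Inductive step]\label{prop:step}
Suppose that there is a good $H$-geometry. Then either the conclusion of Proposition~\ref{prop:uniform} holds for $x_1,x_2$, or there is a good $H'$-geometry with $H'\subsetneq H$.
\end{prop}

\begin{proof}
Denote the given scale by $L_0$. Put $e=e(H)$ and $\lambda=|\kappa_{p_0}-\kappa_0|_*$. Then $|\kappa-\kappa_0|_*\preceq\lambda+e$ on $Q$. If $\lambda\le R^{-2-2\alpha}$ along a subsequence, Proposition~\ref{prop:dev}(2) applies. So assume that $\lambda>R^{-2-2\alpha}$, and define
$$L=R^{-\alpha}\lambda^{-1/2}/200 .$$
Then $L_0\preceq L\le R/200$.

\emph{Step 1: an almost invariant inner product.} Apply Proposition~\ref{prop:dev}(1) with the scales $\min\{L_0,L\}$ and $2L$. It gives $\|\cdot\|_L\preceq|\cdot|_*$, and $N_{2L}\le K_1N_L$ for some $2\le K_1\preceq1$. By \eqref{eq:semigroup}, the norm
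$$\xi\mapsto\sup_uK_1^{-|u|/L}\,\|\Gamma(u)\xi\|_L$$
lies between $\|\cdot\|_L$ and $K_1\|\cdot\|_L$. The map $\Gamma(u)$ changes it by a factor of at most $K_1^{|u|/L}$.

Let $|\cdot|_\circ$ be the associated Binet--Legendre norm \cite{MT}. Up to a constant, its dual quadratic form is the mean square of a functional over the unit ball. This Euclidean norm is comparable to the previous one, and $\Gamma(u)$ changes it by a factor of at most $K_1^{C|u|/L}$. Hence it is $H$-invariant, and
\begin{gather}
|\xi|_\circ\preceq|\xi|\preceq L|\xi|_\circ,\qquad|\xi|_\circ\preceq|\xi|_*,\label{eq:norms}\\
|\langle c_0(X,\xi),\xi\rangle_\circ|\preceq L^{-1}|\theta X|\,|\xi|_\circ^2 .\label{eq:skew}
\end{gather}

\emph{Step 2: reductions.} Apply Lemma~\ref{lem:reduce} to the non-invariant part of $L_0^2(\kappa-\kappa_0)$. The new accuracy is $e/\lambda\preceq eLR^{1+2\alpha}$. Let $S$ always denote the tensor of the current subbundle relative to $Q$. It is the sum of the tensors of the successive reductions. As long as the non-invariant part of $S$ exceeds $R^{-1-2\alpha}$ somewhere, apply Lemma~\ref{lem:reduce} to that part. After $i$ reductions in total we have $i\le l(H)$, and the accuracy is
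$$a_i=eLR^{(1+2\alpha)i}\le R^{-1-3\alpha}.$$
So the lemma is applicable each time.

The process ends with an $H'$-subbundle $Q'$, where $i\ge1$ and $l(H')\le l(H)-i$. On $Q'$ the pair $\bigl(S,(\kappa-\kappa_0)/\lambda\bigr)$ is $a_i$-homogeneous, and the oscillation of $S$ is $\preceq R^{-1-2\alpha}$.

Let $\mathbb E$ be the mean over $Q'$ with respect to the volume of $\omega_1$, weighted by $\chi_1(\pi p/R)$. Here $\chi_1\ge0$ is a fixed bump function in the first ball of $\Omega$. Put
$$S_0=\mathbb ES,\qquad S'=S-S_0 .$$
Then $S_0$ is $H'$-invariant and $|S'|\preceq R^{-2\alpha}/L$. By Lemma~\ref{lem:ops} and \eqref{eq:norms}, the pair
\begin{equation}\label{eq:pair}
\bigl(LS',\ L^2(\kappa-\kappa_0)\bigr)
\end{equation}
has size $\preceq R^{-2\alpha}$ and is $La_i$-homogeneous, where the second entry is measured in $|\cdot|_\circ$. Note that $La_i\le e(H')L^2$.

Let $\fg'=\R^n\rtimes\fh'$, and define $\iota\colon\fg'\to\fg$ by $\iota\xi=\xi+S_0\theta\xi$. Let $P$ be the $\circ$-orthogonal projection onto $\iota\fg'$. Both maps are $H'$-equivariant, and
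$$\omega|_{Q'}=\iota\omega_1+S'\theta .$$

\emph{Step 3: $\iota\fg'$ is almost a subalgebra.} We claim that
\begin{equation}\label{eq:subalg}
|(1-P)c_0(X,Y)|_\circ\preceq L^{-2}|\theta X|\,|\theta Y|\qquad(X,Y\in\iota\fg').
\end{equation}
By equivariance the left side vanishes if $X$ or $Y$ lies in $\fh'$. So we may take $X=\iota v$ and $Y=\iota w$, with unit vectors $v,w\in\R^n$. Let $V,W$ be the fields on $Q'$ with $\omega_1V=v$ and $\omega_1W=w$. The structure equation reads
\begin{multline}\label{eq:codazzi}
\omega[V,W]-V(S'w)+W(S'v)\\
=c_0(X,Y)+[S'v,Y]+[X,S'w]+[S'v,S'w]+(\kappa-\kappa_0)(v,w).
\end{multline}
Its $\R^n$-component and \eqref{eq:norms} show that $\theta[V,W]$ is constant up to an error $\preceq1/L$. The same then holds for the divergences of $V$ and $W$, which are traces of such brackets.

Now apply $\mathbb E$ to \eqref{eq:codazzi} and use $\mathbb ES'=0$. Integration by parts gives
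$$\mathbb E\,V(S'w)=-\mathbb E\bigl((\operatorname{div}V)\,S'w\bigr)+O(\sup|S'|/R).$$
This has size $\preceq L^{-2}$, since the constant part of the divergence contributes nothing. The same holds for $\mathbb E\,W(S'v)$. Modulo $\iota\fg'$ we have $\omega[V,W]=S'\theta[V,W]$, whose mean has size $\preceq L^{-2}$ for the same reason. On the right side, the terms linear in $S'$ have mean zero, and the last two terms have $\circ$-norm $\preceq L^{-2}$. This proves \eqref{eq:subalg}.

For $X\in\iota\fg'$, \eqref{eq:subalg} and \eqref{eq:norms} show that the operator $(1-P)\,c_0(X,\cdot)\,P$ has $\circ$-norm $\preceq|\theta X|/L$. By \eqref{eq:skew}, so does the opposite block:
\begin{equation}\label{eq:block}
|Pc_0(X,(1-P)\xi)|_\circ\preceq L^{-1}|\theta X|\,|\xi|_\circ\qquad(X\in\iota\fg',\ \xi\in\fg).
\end{equation}

\emph{Step 4: the new coframe.} On $Q'$ put
$$\omega'=\iota^{-1}P\omega=\omega_1+B\theta,\qquad B=\iota^{-1}PS' .$$
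By \eqref{eq:norms}, the map $\iota^{-1}P$ has standard norm $\preceq L$. So $B$ is a linear function of $LS'$ with coefficients $\preceq1$. By Lemma~\ref{lem:ops}, $\omega'$ defines an $H'$-geometry for which \eqref{eq:pair} is $La_i$-homogeneous. Denote its structure functions by $c'$ and $\kappa'$. Define a norm and a model $\kappa_0'$ on $\fg'$ by
$$|\xi|_*'=|\iota\xi|_\circ,\qquad c_0'(\xi,\zeta)=\iota^{-1}Pc_0(\iota\xi,\iota\zeta).$$

Put $\nu=(1-P)S'$, so that $\omega|_{Q'}=\iota\omega'+\nu\theta$. For $v,w\in\R^n$ write $\bar v=(1+\theta B)^{-1}v$ and $\bar w=(1+\theta B)^{-1}w$. Applying $P$ to the structure equation of $\omega$ gives
\begin{multline*}
\iota(\kappa'-\kappa_0')(v,w)=Pc_0(\iota v,\nu\bar w)+Pc_0(\nu\bar v,\iota w)\\
+P[S'\bar v,\nu\bar w]-Pc_0(PS'\bar v,\nu\bar w)+P(\kappa-\kappa_0)(\bar v,\bar w).
\end{multline*}
Multiply by $L^2$. We claim that each term becomes a polynomial in $(1+\theta B)^{-1}$ and the entries of \eqref{eq:pair}, with coefficients $\preceq1$ in the norm $|\cdot|_\circ$. For the first, second and fourth term this follows from \eqref{eq:block} and \eqref{eq:norms}. For the third, an element $A\in\fh$ acts skew-symmetrically for $|\cdot|_\circ$, hence with norm at most $C|A|$. The claim is clear for the fifth term. Every term contains an entry of \eqref{eq:pair} as a factor. Therefore $L^2(\kappa'-\kappa_0')$, measured in $|\cdot|'_*$, has size $\preceq R^{-2\alpha}$ and is $e(H')L^2$-homogeneous.

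Finally, replace $\kappa_0'$ by the invariant part of $\kappa'$ at some point. This changes it by a constant of size $\preceq R^{-2\alpha}L^{-2}$, so the last conclusion persists. Since $|\theta\xi|\preceq L|\xi|'_*$, the estimate \eqref{eq:skew} holds for $c_0'$ and $|\cdot|'_*$, both before and after this change. So there is $L_1\le L$ with $L\preceq L_1$, such that the new model transport along controls of length at most $L_1$ at most doubles $|\cdot|'_*$. Hence $\|\xi\|_{L_1}\preceq|\xi|'_*$ for the new model. The new geometry is good, with scale $L_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $k>l(SO(n))+3$. Choose $k'<k$ and $\alpha>0$ with
$$(1-\alpha)(k'-1)\ge2+3\alpha+(1+2\alpha)\,l(SO(n)).$$
Take $h_r$ from Proposition~\ref{prop:smooth} with $r=R^{\alpha-1}$, and put $h(x)=h_r(x/R)$. Equip the orthonormal frame bundle with the Levi-Civita connection. Then $|j^m\kappa|\le C_mR^{-2\alpha}$, and $\kappa$ is $r^{k'-1}$-homogeneous for the group $O(n)$. By Lemma~\ref{lem:ops}(4) we obtain a good $SO(n)$-geometry, with $L=1$ and the standard norm. The group can decrease only finitely often, so Proposition~\ref{prop:step} gives the conclusion.

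If $n=2$, every value of $\kappa$ is $SO(2)$-invariant. So $\kappa$ is constant up to an error $\preceq r^{k'-1}$. For $k>3$ we can arrange $r^{k'-1}\le R^{-2-3\alpha}$, and Proposition~\ref{prop:dev}(2) applies directly.
\end{proof}

\section{From pointwise to uniform estimates}\label{sec:end}

It remains to verify the hypothesis of Proposition~\ref{prop:uniform} near every point. As in \cite{LN}, Baire's theorem provides an open set with uniform constants. A second application of it excludes an exceptional set.

\begin{proof}[Proof of the Main Theorem]
For $o\in M$ the sets
$$M_j(o)=\{y:\Delta_r(o,y)\le jr^k\text{ for all }r\le1/j\},\qquad j\in\mathbb N,$$
are closed and cover $M$. So one of them contains a nonempty connected open set $U$. By Proposition~\ref{prop:uniform}, $U$ is locally homogeneous, and by Theorem~\ref{thm:LN} it is real analytic.

From now on let $o\in U$. Let $M'$ be the set of points $y$ for which some isometry between balls sends the centre $o$ to the centre $y$. This set is open, and it is an analytic Riemannian manifold of bounded curvature. We must show that $\Sigma=M\setminus M'$ is empty.

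Every point of $M$ has a neighbourhood $W$ and a constant $c>0$ such that
\begin{equation}\label{eq:exact}
\Delta_r(y,o)=0\qquad\text{for }y\in W\cap M',\quad r\le c\min\{1,d(y,\Sigma)\}.
\end{equation}
Indeed, let $\varrho<d(y,\Sigma)$ be small. The ball $B_\varrho(y)$ has compact closure in $M'$ and satisfies $|\sec|\le\varrho^{-2}$. Since $g$ is continuous, its volume is at least $\varrho^n/C$. Under these conditions the injectivity radius at $y$ is at least $c'\varrho$, with $c'=c'(n,C)$, by \cite[Section 4]{CGT}. In suitable normal coordinates at $y$ and at $o$ the metrics have the same germ. By analyticity they agree on the ball of radius $c'\varrho$. This gives \eqref{eq:exact}.

Suppose that $\Sigma\ne\emptyset$. By Baire's theorem in $\Sigma$, some $x\in\Sigma$ has a neighbourhood in $\Sigma$ that lies in one set $M_j(o)$. We claim that $\Delta_r(y,o)\le Cr^k$, uniformly for all $y\in M$ near $x$ and all small $r$.

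Let $z\in\Sigma$ be a point closest to $y$. If $r\le c\,d(y,z)$, the claim follows from \eqref{eq:exact}. Otherwise put $t=(2+1/c)r$. Since $z\in M_j(o)$, there is a pointed correspondence of distortion at most $2jt^k$ between $\oB_t(z)$ and $\oB_t(o)$. Let $y'$ correspond to $y$. Then $\Delta_r(y,y')\le6jt^k$ by \eqref{eq:restrict}, and $\Delta_r(y',o)=0$ by \eqref{eq:exact} applied near $o$. The claim follows.

Thus Proposition~\ref{prop:uniform} applies to the union of a neighbourhood of $x$ and a neighbourhood of $o$. It gives $x\in M'$, a contradiction.
\end{proof}

We finish by showing that the order cannot be lowered to $n$. The construction was suggested by Meusers' solvable groups with large Singer invariant \cite{Me}.

\begin{prop}[The order must grow]\label{prop:example}
For every $n\ge2$ there is a $C^0$-Riemannian $n$-manifold that is homogeneous to order $\max\{n,3\}$, and in which no nonempty open set is isometric to a smooth Riemannian manifold.
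\end{prop}

\begin{proof}
We use that an isometry between $C^m$-metrics, $m\ge1$, is of class $C^{m+1}$ \cite{CH}. Let $\varkappa\colon\R\to\R$ be bounded, continuous and nowhere differentiable.

For $n=2$ take $dz^2+A(z)^2dx^2$ with $A''=-\varkappa A$, on a strip where $A>0$. This metric is $C^2$, so it equals $\mathrm{Id}+O(|\cdot|^2)$ in suitable coordinates at each point. Hence it is homogeneous to order $3$. Its curvature $\varkappa(z)$ is nowhere differentiable along the geodesics $x=\mathrm{const}$.

For $n\ge3$ put $m=n-1$. Let $v_1,\dots,v_m$ be an orthonormal frame of $\R^m$ that solves the Frenet equations with curvatures $1,\dots,1,\varkappa(z)$. Put $S=v_1v_1^{\mathsf T}$, solve $A'=SA$ with $A(0)=\mathrm{Id}$, and let
$$g=dz^2+|A(z)\,dx|^2\qquad\text{on }\R\times\R^m .$$
This metric is $C^m$. The matrices $S,\dots,S^{(m-2)}$ are constant in the Frenet frame. So for any $z_0,z_1$ there is an orthogonal matrix $O_1$ with $S(z_1+t)=O_1S(z_0+t)O_1^{-1}+O(|t|^{m-1})$. The map
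$$(z_0+t,x)\mapsto\bigl(z_1+t,\ A(z_1)^{-1}O_1A(z_0)x\bigr)$$
therefore preserves $g$ up to a factor $1+O(|t|^m)$. Translations in $x$ are isometries. Hence $g$ is homogeneous to order $m+1=n$.

The tensor $\nabla^{m-2}\Rm$ is an equivariant polynomial in $S,\dots,S^{(m-1)}$. By scaling, the last argument enters linearly and with constant coefficients. So in the Frenet frame $\nabla^{m-2}\Rm=T_0+\varkappa(z)T_1$, where the tensors $T_0,T_1$ depend only on $n$. The Jacobi operator of $\partial_z$ is $-S'-S^2$ in a parallel frame, and $S^{(m-1)}$ contains the term $\varkappa\,(v_1v_m^{\mathsf T}+v_mv_1^{\mathsf T})$. Thus $T_1\ne0$.

After adding a large constant to $\varkappa$, the invariant $|T_0+\varkappa(z)T_1|^2$ is nowhere differentiable along the geodesics $x=\mathrm{const}$. This is impossible in a smooth Riemannian manifold.
\end{proof}

\end{document}
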